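\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\kd}{\mathfrak{d}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kC}{\mathfrak{C}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
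\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}

\title{A short proof of the Pascadi--Thorner large sieve for $\mathrm{GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal{S}$ be a finite family of unitary cuspidal automorphic representations of
$\mathrm{GL}_n$ over a number field, and let $\pi_0$ be one more, of any rank. Pascadi and Thorner
proved a large sieve inequality over $\pi\in\mathcal{S}$ for the Dirichlet coefficients of
$L(s,\pi\times\pi_0)$, of its reciprocal, and of its logarithm, with no loss at the ramified primes.
We give a short proof of this inequality. The positivity that it requires follows, by twisting, from
the classical fact that $\log L(s,\Pi\times\widetilde{\Pi})$ has nonnegative coefficients. Raising
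$L$-functions to complex powers then treats the three kinds of coefficients at once, and replaces the
theory of positive semi-definite covers.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Large sieve inequalities}

For primitive Dirichlet characters, the large sieve \cite[Theorem 7.13]{IK} is the estimate
\[
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\chi \bmod q}\Big|\sum_{m\le N}a(m)\chi(m)\Big|^2
\le (N+Q^2)\sum_{m\le N}|a(m)|^2 .
\]
To describe its analogue on $\GL_n$, we fix a number field $F$ of degree $d$, with ring of integers
$\mO_F$, norm $\N$, and absolute discriminant $D_F$. The letters $\kd,\km,\kn$ stand for nonzero
ideals of $\mO_F$, and $\kp$ for a prime ideal. We write $\F_n$ for the set of cuspidal automorphic
representations of $\GL_n(\mathbb{A}_F)$ whose central character is unitary and trivial on the
diagonal copy of $\R_{>0}$. Throughout, $\mS\subseteq\F_n$ is finite and nonempty,
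$\pi_0\in\F_{n_0}$, and
\[
Q:=\max_{\pi\in\mS}\kC_\pi,\qquad R:=\max_{\pi,\pi'\in\mS}\kC_{\pi\times\tilde\pi'},
\]
where $\kC$ denotes the analytic conductor. One has $R\ll_{n,d}Q^{2n}$; see \eqref{eq:conductor}.

Let $\lambda_{\pi\times\pi'}(\kn)$ be the $\kn$-th Dirichlet coefficient of the Rankin--Selberg
$L$-function $L(s,\pi\times\pi')$, and let $C(N,\mS,\pi_0)$ be the least constant such that
\[
\sum_{\pi\in\mS}\Big|\sum_{\N\kn\le N}a(\kn)\lambda_{\pi\times\pi_0}(\kn)\Big|^2
\le C(N,\mS,\pi_0)\sum_{\N\kn\le N}|a(\kn)|^2\lambda_{\pi_0\times\tilde\pi_0}(\kn)
\]
for all complex numbers $a(\kn)$. If $\pi_0\in\F_1$ is trivial, then the coefficients on the left are
those of $L(s,\pi)$, the weights on the right equal $1$, and the constant is denoted by $C(N,\mS)$.

Under the generalized Ramanujan conjecture, the method of Duke and Kowalski \cite{DK} bounds
$C(N,\mS)$ by $(NQ)^{o(1)}(N+N^{1/2}Q^{n/2}|\mS|)$. Thorner and Zaman \cite{TZ} obtained an
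unconditional result, which Humphries and Thorner \cite{HuT} extended to all $\pi_0$. These two works
restrict $\kn$ to be coprime to the conductors. In the form recorded in \cite[Section 1.1]{PT}, their
bound is $(NQ)^{o(1)}(N+Q^{n+4\theta n^2}|\mS|)$, where $\theta$ is an exponent towards the Ramanujan
conjecture. Pascadi and Thorner \cite[Theorem 1.1 and the remark after it]{PT} removed both the
restriction on $\kn$ and the dependence on $\theta$. The purpose of this note is to give a simpler
proof of their theorem.

\begin{theorem}[Pascadi--Thorner]\label{thm:main}
Let $\lambda^\circ_{\pi\times\pi_0}(\kn)$ denote the Dirichlet coefficients of one of
$L(s,\pi\times\pi_0)$, $L(s,\pi\times\pi_0)^{-1}$, or $\log L(s,\pi\times\pi_0)$. For $N\ge1$,
$\eps>0$, and any complex numbers $a(\kn)$,
\[
\sum_{\pi\in\mS}\Big|\sum_{\N\kn\le N}a(\kn)\lambda^\circ_{\pi\times\pi_0}(\kn)\Big|^2
\ll_{n,d,\eps}(NQ)^{\eps}\big(N+R^{1/2}|\mS|\big)
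\sum_{\N\kn\le N}|a(\kn)|^2\lambda_{\pi_0\times\tilde\pi_0}(\kn).
\]
In particular, $C(N,\mS)$ and $C(N,\mS,\pi_0)$ are both $\ll_{n,d,\eps}(NQ)^{\eps}(N+Q^n|\mS|)$.
\end{theorem}

\begin{remark}
The applications in \cite{PT}, which we do not revisit, also use variants of Theorem~\ref{thm:main}
for short intervals, long sums, and sifted sums \cite[Theorem 5.1]{PT}. We recover all three in
Theorem~\ref{thm:general}.
\end{remark}

\subsection*{Analytic notation}
Implied constants are effective. They may depend on $n$, $d$, and $\eps$, but not on $\pi_0$, $n_0$,
or $D_F$. For $w\colon\mS\to\CC$ we put $\|w\|^2:=\sum_{\pi\in\mS}|w(\pi)|^2$. The symbol
$\delta_{\pi,\pi'}$ is $1$ if $\pi=\pi'$ and $0$ otherwise.

\subsection*{Structure of paper}
Section~\ref{sec:outline} compares the argument with its predecessors, and Section~\ref{sec:L} states
the classical inputs. The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:psd}
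and~\ref{sec:proof}. Section~\ref{sec:general} treats the variants and is not needed for
Theorem~\ref{thm:main}.

\section{Informal outline}\label{sec:outline}

\subsection{Previous work on \texorpdfstring{$\GL_n$}{GL(n)} large sieves}

Rankin--Selberg theory estimates smooth sums over $\kn$ of the forms
\begin{equation}\label{eq:form}
P_\kn(w):=\sum_{\pi,\pi'\in\mS}w(\pi)\bar{w(\pi')}\,\lambda_{\pi\times\tilde\pi'}(\kn),
\qquad w\colon\mS\to\CC,
\end{equation}
whereas the dual of the large sieve involves $|\sum_\pi w(\pi)\lambda_\pi(\kn)|^2$. Duke and Kowalski
pass between the two with a correcting Euler product, which confines them to $\re s>\frac12$. Thorner
and Zaman saw that an inequality suffices, and proved one for unramified $\kn$ using Schur polynomials.

For general $\kn$, Pascadi and Thorner follow Lichtman and Pascadi \cite[Section 4]{LP}. They begin
with Brumley's explicit formula for the ramified Euler factors \cite[Appendix]{ST}, which involves
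twist classes of supercuspidal representations, their torsion numbers, and lengths of segments. They
rearrange it to see that the coefficients of $\log L(s,\pi\times\tilde\pi')$ form positive
semi-definite matrices. They then define positive semi-definite covers of matrices and of Dirichlet
series, show that covers are stable under sums, products, and exponentials, and prove a
Cauchy--Schwarz inequality for them \cite[Section 4]{PT}. Duality, a contour shift, and a dyadic
decomposition finish the proof.

\subsection{Our simplifications}

We keep the plan of \cite{LP,PT}: prove positivity for $\log L$, exponentiate using Schur's product
theorem, and shift a contour. Three changes shorten it.

\subsubsection{Twists in place of the explicit formula}
At a fixed ideal $\km\ne\mO_F$, twisting $\pi$ by $|\det|^{it}$ multiplies the coefficient of $\log L$
by $\N\km^{-it}$, and forming isobaric sums adds coefficients. Every complex number is a sum of
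numbers of modulus $1$, so these two operations produce arbitrary complex weights. Positive
semi-definiteness for a family is therefore a formal consequence of nonnegativity for a single
$\log L(s,\Pi\times\tilde\Pi)$, a lemma of Hoffstein and Ramakrishnan \cite{HR}. Isobaric sums of such
twists are familiar from proofs of zero-free regions, such as \cite[Theorem 5.10]{IK}. The point here
is to let $\Pi$ depend on $\km$, which costs nothing because we only extract a sign from it.

\subsubsection{Complex powers in place of covers}
The same argument applies to $L(s,\pi_j\times\tilde\pi_k)^{\xi_j\bar{\xi_k}}$ for any $\xi_j\in\CC$.
Give the exponent $1$ to the members of $\mS$ and $-1$ to $\tilde\pi_0$. This inverts the functions
$L(s,\pi\times\pi_0)$, but leaves $L(s,\pi\times\tilde\pi')$ and $L(s,\pi_0\times\tilde\pi_0)$
unchanged. So $L^{-1}$ needs no separate theory, and $\log L$ is obtained by averaging the last
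exponent over the unit circle. (Signs $\pm1$ are attached to the coefficients of $L'/L$ in a similar
way in \cite{W}.)

\subsubsection{Completing a square in place of duality}
We conclude as in Selberg's proof of the generalized Bessel inequality (see \cite{B}). This avoids
division by $\lambda_{\pi_0\times\tilde\pi_0}(\kn)$, which may vanish. The single weight
$e^{1-\N\kn/N}$ then handles the whole range $\N\kn\le N$.

\section{Properties of \texorpdfstring{$L$}{L}-functions}\label{sec:L}

\subsection{Rankin--Selberg \texorpdfstring{$L$}{L}-functions}

The basic theory is due to \cite{JPSS,MW}; a convenient summary is \cite[Section 3]{HaT}. For unitary
cuspidal $\pi$ and $\pi'$ of any ranks, the Euler product
$L(s,\pi\times\pi')=\prod_\kp L(s,\pi_\kp\times\pi'_\kp)$ defines series indexed by ideals,
\[
L(s,\pi\times\pi')=\sum_\kn\frac{\lambda_{\pi\times\pi'}(\kn)}{\N\kn^s},\qquad
\log L(s,\pi\times\pi')=\sum_{\kn}\frac{\ell_{\pi\times\pi'}(\kn)}{\N\kn^s},
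\]
which converge absolutely for $\re s>1$. Here $\ell_{\pi\times\pi'}$ is supported on the prime powers
$\kp^k$ with $k\ge1$. For $\xi\in\CC$, we expand $L^\xi:=\exp(\xi\log L)$ in the same way. Every local
factor is symmetric in $\pi$ and $\pi'$, and twisting either of them by $|\det|^{it}$ replaces $s$ by
$s+it$.

Now let $\pi,\pi'\in\F_n$. Then $L(s,\pi\times\tilde\pi')$ is entire if $\pi\ne\pi'$. If $\pi=\pi'$,
its only pole is a simple one at $s=1$, whose residue we call $\kappa_\pi$. In terms of the arithmetic
conductor $\kq_\pi$ and the archimedean parameters $\mu_{j,\pi}(v)$, we have
\[
\kC_\pi=D_F^n\,\N\kq_\pi\prod_{v\mid\infty}\prod_{j=1}^n\big(3+|\mu_{j,\pi}(v)|^{[F_v:\R]}\big),
\]
and $\kC_{\pi\times\tilde\pi'}$ is defined likewise from the data of $L(s,\pi\times\tilde\pi')$, with
$n^2$ in place of $n$. The local bounds of \cite{BH} and \cite[Lemma A.1]{W} give
\begin{equation}\label{eq:conductor}
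R\ll D_F^{-n^2}Q^{2n}.
\end{equation}
Our analytic input is the same convexity bound as in \cite{PT}. It rests on work of Li \cite{Li}.

\begin{lemma}[{\cite[Lemma 3.2]{HaT}}]\label{lem:convexity}
If $\pi,\pi'\in\mS$, $\eps>0$, and $s=\sigma+it$ with $\sigma\ge0$, then
\[
\frac{s-1}{s+1}\,L(s,\pi\times\tilde\pi')\ll\big(R(3+|t|)^{n^2d}\big)^{\max(1-\sigma,0)/2+\eps}.
\]
In particular, $\kappa_\pi\ll R^\eps$.
\end{lemma}

\subsection{Isobaric sums}

Let $\tau_1,\dots,\tau_r$ be unitary cuspidal representations of any ranks. They need not be distinct,
and their central characters need not be normalized. For $\Pi=\tau_1\boxplus\dots\boxplus\tau_r$, put
\[
L(s,\Pi\times\tilde\Pi):=\prod_{j,k}L(s,\tau_j\times\tilde\tau_k),\qquad
\ell_{\Pi\times\tilde\Pi}(\kn):=\sum_{j,k}\ell_{\tau_j\times\tilde\tau_k}(\kn).
\]

\begin{lemma}[{\cite[Lemma a]{HR}; see also \cite[Lemma 3.1]{HaT}}]\label{lem:HR}
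For every $\kn$, one has $\ell_{\Pi\times\tilde\Pi}(\kn)\ge0$.
\end{lemma}

This lemma dates from 1995 and does not depend on the local Langlands correspondence. It is, however,
our only source of positivity at the ramified primes, so we include a short proof in the language of
Langlands parameters.

\begin{proof}
Fix $\kp$ and put $q=\N\kp$. Let $W$ be the Weil group of $F_\kp$, with inertia subgroup $I$ and a
geometric Frobenius element $\Fr$. Let $V$ be the representation of $W\times\SU(2)$ obtained by adding
the parameters of the $\tau_j$ at $\kp$. By unitarity, $\tilde\tau_j$ is the complex conjugate of
$\tau_j$, so it has the conjugate parameter \cite[Section 7]{He2}. Decompose
$V\otimes\bar V=\bigoplus_{m\ge0}U_m\boxtimes\Sym^m\CC^2$. The local correspondence preserves
$L$-factors of pairs \cite{HT,He1}, which means that the factor of $L(s,\Pi\times\tilde\Pi)$ at $\kp$
is $\prod_m\det(1-q^{-s-m/2}\Fr\mid U_m^I)^{-1}$. Hence, for $k\ge1$ and with Haar probability measures,
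\begin{equation}\label{eq:integral}
k\,\ell_{\Pi\times\tilde\Pi}(\kp^k)=\sum_{m\ge0}q^{-km/2}\tr(\Fr^k\mid U_m^I)
=\int_I\int_{\SU(2)}\frac{\big|\tr\big((\Fr^k\iota,g)\mid V\big)\big|^2}{\det(1-q^{-k/2}g)}\,dg\,d\iota .
\end{equation}
To check the second equality, expand $\det(1-q^{-k/2}g)^{-1}=\sum_m q^{-km/2}\tr\Sym^m g$. The
characters $\tr\Sym^m$ are real and orthonormal, and averaging over $I$ projects onto the
$I$-invariants. Finally, if $g$ has eigenvalues $e^{\pm i\vartheta}$, then the denominator in
\eqref{eq:integral} is $|1-q^{-k/2}e^{i\vartheta}|^2>0$.
\end{proof}

\section{Positive semi-definite matrices of coefficients}\label{sec:psd}

A complex matrix $M$ is positive semi-definite if $\sum_{j,k}v_j\bar{v_k}M_{jk}\ge0$ for every complex
vector $v$; it is then Hermitian. By Schur's product theorem, the entrywise product $M\circ M'$ of two
such matrices is again positive semi-definite (it is a principal submatrix of $M\otimes M'$).

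\begin{lemma}\label{lem:psd}
Let $\pi_1,\dots,\pi_r\in\bigcup_{m\ge1}\F_m$, with repetitions allowed, and let
$\xi_1,\dots,\xi_r\in\CC$. For every $\kn$, the $\kn$-th coefficients of the series
$L(s,\pi_j\times\tilde\pi_k)^{\xi_j\bar{\xi_k}}$ form a positive semi-definite $r\times r$ matrix.
\end{lemma}

\begin{proof}
Fix $\km\ne\mO_F$ and $v\in\CC^r$. Every complex number is a finite sum of points of the unit circle,
and every such point equals $\N\km^{-it}$ for some $t\in\R$. We can thus write
$v_j\xi_j=\sum_h\N\km^{-it_{jh}}$ with finitely many real numbers $t_{jh}$. Let $\Pi$ be the isobaric
sum of all the $\pi_j\otimes|\det|^{it_{jh}}$. By Lemma~\ref{lem:HR},
\[
0\le\ell_{\Pi\times\tilde\Pi}(\km)
=\sum_{j,h}\sum_{k,h'}\N\km^{-it_{jh}+it_{kh'}}\,\ell_{\pi_j\times\tilde\pi_k}(\km)
=\sum_{j,k}v_j\bar{v_k}\,\xi_j\bar{\xi_k}\,\ell_{\pi_j\times\tilde\pi_k}(\km).
\]
So $M(\km):=[\xi_j\bar{\xi_k}\,\ell_{\pi_j\times\tilde\pi_k}(\km)]_{j,k}$ is positive semi-definite.
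If $\kn=\mO_F$, then every entry of the matrix in the lemma is $1$. Otherwise, by the exponential
series, that matrix is the finite sum
\[
\sum_{m\ge1}\frac1{m!}\sum_{\substack{\km_1\cdots\km_m=\kn\\ \km_1,\dots,\km_m\ne\mO_F}}
M(\km_1)\circ\dots\circ M(\km_m),
\]
and Schur's product theorem applies to each term.
\end{proof}

\begin{remark}
With two different parameters in place of $V$, the integral in \eqref{eq:integral} displays
$M(\kp^k)$ as a Gram matrix. One may therefore either quote Lemma~\ref{lem:HR} and twist, or quote the
local Langlands correspondence and integrate. Each route is complete without the other.
\end{remark}

\begin{proposition}\label{prop:key}
Let $\lambda^\circ$ be as in Theorem~\ref{thm:main} and $P_\kn$ as in \eqref{eq:form}. For all $\kn$,
$w\colon\mS\to\CC$, and $b\in\CC$,
\begin{equation}\label{eq:key}
2\re\Big(b\sum_{\pi\in\mS}w(\pi)\lambda^\circ_{\pi\times\pi_0}(\kn)\Big)
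\le P_\kn(w)+|b|^2\lambda_{\pi_0\times\tilde\pi_0}(\kn).
\end{equation}
In particular, taking $b=0$ gives $P_\kn(w)\ge0$.
\end{proposition}

\begin{proof}
Let $|\xi|=1$, and let $c_\pi(\xi)$ be the $\kn$-th coefficient of $L(s,\pi\times\pi_0)^\xi$. Apply
Lemma~\ref{lem:psd} to the members of $\mS$, each with exponent $1$, followed by $\tilde\pi_0$ with
exponent $\bar\xi$. At the vector $v=(w,-\bar b)$, we get
\[
0\le P_\kn(w)-2\re\Big(b\sum_{\pi\in\mS}w(\pi)c_\pi(\xi)\Big)+|b|^2\lambda_{\pi_0\times\tilde\pi_0}(\kn).
\]
The choices $\xi=1$ and $\xi=-1$ give \eqref{eq:key} for $L$ and $L^{-1}$. For $\log L$, note that
$c_\pi(\xi)$ is a polynomial in $\xi$ whose linear coefficient is $\ell_{\pi\times\pi_0}(\kn)$. It
suffices to replace $b$ by $b\bar\xi$ and average over $|\xi|=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:bessel}
Let $\mN$ be a finite set of ideals, and let $\Delta>0$ satisfy
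$\sum_{\kn\in\mN}P_\kn(w)\le\Delta\|w\|^2$ for all $w\colon\mS\to\CC$. If the numbers
$\lambda^\circ_{\pi\times\pi_0}(\kn)$ satisfy \eqref{eq:key}, then for all complex numbers $a(\kn)$,
\begin{equation}\label{eq:bessel}
\sum_{\pi\in\mS}\Big|\sum_{\kn\in\mN}a(\kn)\lambda^\circ_{\pi\times\pi_0}(\kn)\Big|^2
\le\Delta\sum_{\kn\in\mN}|a(\kn)|^2\lambda_{\pi_0\times\tilde\pi_0}(\kn).
\end{equation}
\end{lemma}

\begin{proof}
Let $w(\pi)$ be the complex conjugate of the inner sum, so that the left side is $\|w\|^2$. Summing
\eqref{eq:key} over $\kn\in\mN$ with $b=\Delta a(\kn)$ gives
\[
2\Delta\|w\|^2\le\Delta\|w\|^2+\Delta^2\sum_{\kn\in\mN}|a(\kn)|^2\lambda_{\pi_0\times\tilde\pi_0}(\kn).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps\le\frac12$. For $\pi,\pi'\in\mS$, Lemma~\ref{lem:convexity} with $\eps/2$ in
place of $\eps$ gives $L(\eps+it,\pi\times\tilde\pi')\ll R^{1/2}(3+|t|)^{n^2d/2}$. Moving the contour
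to $\re s=\eps$, we find that
\[
\sum_\kn\lambda_{\pi\times\tilde\pi'}(\kn)e^{-\N\kn/N}
=\frac1{2\pi i}\int_{(2)}L(s,\pi\times\tilde\pi')\Gamma(s)N^s\,ds
=\delta_{\pi,\pi'}\kappa_\pi N+O(N^\eps R^{1/2}).
\]
Since $P_\kn(w)\ge0$ for every $\kn$, and $\kappa_\pi\ll R^\eps$, it follows that
\begin{align*}
\sum_{\N\kn\le N}P_\kn(w)\le\sum_\kn e^{1-\N\kn/N}P_\kn(w)
&\ll R^\eps N\|w\|^2+N^\eps R^{1/2}\Big(\sum_{\pi\in\mS}|w(\pi)|\Big)^2\\
&\le(NR)^\eps\big(N+R^{1/2}|\mS|\big)\|w\|^2 .
\end{align*}
Now apply Proposition~\ref{prop:key} and Lemma~\ref{lem:bessel}, use $R\ll Q^{2n}$, and rescale $\eps$.
\end{proof}

\section{Short intervals, long sums, and sifted sums}\label{sec:general}

Other majorants for $\sum_{\kn\in\mN}P_\kn(w)$ give the remaining inequalities of Pascadi and Thorner.
The analysis in this section, including the use of Selberg's sieve, follows \cite{TZ,PT}.

\begin{theorem}\label{thm:general}
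Let $0<\eps<1$ and $x,T\ge1$, and let $\mN$ be a set of ideals with norms in $(x,e^{1/T}x]$. If the
numbers $\lambda^\circ_{\pi\times\pi_0}(\kn)$ satisfy \eqref{eq:key}, then \eqref{eq:bessel} holds with
each of the following.
\begin{enumerate}
\item[(i)] $\Delta\ll R^\eps x/T+(RT^{n^2d})^{1/2+\eps}|\mS|$.
\item[(ii)] $\Delta\ll R^\eps x$, provided that $T=1$ and $x\ge R|\mS|^\eps$.
\item[(iii)] $\Delta\ll\big(x/T+(RT^{n^2d})^{1/2+\eps}z^{2n^2+2+\eps}|\mS|\big)/\log z$, provided that
$z\ge R^{1/2+\eps}$ and no member of $\mN$ has a prime factor of norm at most $z$.
\end{enumerate}
The same is true with $D_F^{-n^2}Q^{2n}$ in place of $R$ throughout.
\end{theorem}

\begin{remark}
After rescaling $\eps$, this contains \cite[Theorem 5.1]{PT}. The hypothesis there is that for each
$\kn$, and for $\pi,\pi'\in\mS\cup\{\tilde\pi_0\}$, one can write
$\lambda_{\pi\times\tilde\pi'}(\kn)=\sum_ju_j(\pi)\bar{u_j(\pi')}$ and
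$\lambda^\circ_{\pi\times\tilde\pi'}(\kn)=\sum_jc_ju_j(\pi)\bar{u_j(\pi')}$ with $|c_j|\le1$. This
implies \eqref{eq:key}: sum the inequalities $2\re(c_jX_jY_j)\le|X_j|^2+|Y_j|^2$ with
$X_j=\sum_{\pi\in\mS}w(\pi)u_j(\pi)$ and $Y_j=b\,\bar{u_j(\tilde\pi_0)}$.
\end{remark}

\begin{proof}
The only properties of $R$ that we use are $R\ge3$ and $\kC_{\pi\times\tilde\pi'}\ll R$ for
$\pi,\pi'\in\mS$, so the last assertion follows from \eqref{eq:conductor}. Put $\eta=\eps/5$.

Let $\kd$ be squarefree. Restricting the series $L(s,\pi\times\tilde\pi')$ to the multiples of $\kd$
multiplies it by the entire function
$\prod_{\kp\mid\kd}(1-L(s,\pi_\kp\times\tilde\pi'_\kp)^{-1})$. Each local factor has at most $n^2$
inverse roots, all of modulus less than $\N\kp$ (see \cite[Section 3.3]{HaT}). So this product is
$O(\N\kd^{n^2+\eta})$ for $\re s\ge0$. When $\pi=\pi'$, we denote its value at $s=1$ by $g_\pi(\kd)$.
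For a fixed $\phi\in C_c^\infty(\R)$, put $\hat\phi(s)=\int_\R\phi(y)e^{sy}\,dy$. The Mellin transform
of $u\mapsto\phi(T\log(u/x))$ is $x^s\hat\phi(s/T)/T$. Moving the contour to $\re s=0$ and using
Lemma~\ref{lem:convexity}, we obtain
\begin{equation}\label{eq:smooth}
\sum_{\kd\mid\kn}\lambda_{\pi\times\tilde\pi'}(\kn)\,\phi\Big(T\log\frac{\N\kn}{x}\Big)
=\delta_{\pi,\pi'}\kappa_\pi g_\pi(\kd)\,\hat\phi\Big(\frac1T\Big)\frac xT
+O\big(\N\kd^{n^2+\eta}(RT^{n^2d})^{1/2+\eta}\big).
\end{equation}

(i) Take $\phi\ge\mathbf{1}_{[0,1]}$. Then
$\sum_{\kn\in\mN}P_\kn(w)\le\sum_\kn\phi(T\log(\N\kn/x))P_\kn(w)$. Apply \eqref{eq:smooth} with
$\kd=\mO_F$, followed by Lemma~\ref{lem:bessel}.

(ii) For fixed $\sigma<0$, the functional equation, Stirling's formula, and Lemma~\ref{lem:convexity}
on $\re s=1-\sigma$ give
$L(\sigma+it,\pi\times\tilde\pi')\ll_\sigma(R(3+|t|)^{n^2d})^{1/2-\sigma+\eps}$. Argue as in (i), but
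move the contour to $\re s=-1/\eps$. The error in \eqref{eq:smooth} becomes
$O(R^{1/2+\eps}(R/x)^{1/\eps})$, which is $O(R^\eps x/|\mS|)$.

(iii) We have $0\le g_\pi(\kp)<1$ and
$g_\pi(\kp)/(1-g_\pi(\kp))=\sum_{k\ge1}\lambda_{\pi\times\tilde\pi}(\kp^k)\N\kp^{-k}$. Selberg's sieve
(\cite[Theorem 7.1]{FI}, whose proof is the same for ideals) supplies weights $\rho_\pi(\kd)\in[-1,1]$,
supported on squarefree $\kd$ with $\N\kd\le z$, such that $\rho_\pi(\mO_F)=1$ and
\[
\sum_{\kd,\kd'}\rho_\pi(\kd)\rho_\pi(\kd')g_\pi(\kd\cap\kd')=\frac1{H_\pi},\qquad
H_\pi:=\sum_{\substack{\N\kd\le z\\ \kd\text{ squarefree}}}\ \prod_{\kp\mid\kd}
\frac{g_\pi(\kp)}{1-g_\pi(\kp)}
\ge\sum_{\N\kn\le z}\frac{\lambda_{\pi\times\tilde\pi}(\kn)}{\N\kn}.
\]
Put $w_\kn(\pi)=w(\pi)\sum_{\kd\mid\kn}\rho_\pi(\kd)$, so that $w_\kn=w$ for $\kn\in\mN$. There are
$O(z^{1+\eta})$ ideals of norm at most $z$. With $\phi$ as in (i), the estimate \eqref{eq:smooth}
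therefore gives
\begin{align*}
\sum_{\kn\in\mN}P_\kn(w)&\le\sum_\kn\phi\Big(T\log\frac{\N\kn}x\Big)P_\kn(w_\kn)\\
&\ll\Big(\frac xT\max_{\pi\in\mS}\frac{\kappa_\pi}{H_\pi}
+(RT^{n^2d})^{1/2+\eta}z^{2n^2+2+4\eta}|\mS|\Big)\|w\|^2 .
\end{align*}
Since $z^{4\eta}\ll z^\eps/\log z$, it remains to prove that $\kappa_\pi\log z\ll H_\pi$. Use
\eqref{eq:smooth} once more, with $T=1$, $\kd=\mO_F$, and a nonzero $\phi$ satisfying
$0\le\phi\le\mathbf{1}_{[-1,0]}$. For $y\ge1$, this yields
\[
\sum_{y/e<\N\kn\le y}\frac{\lambda_{\pi\times\tilde\pi}(\kn)}{\N\kn}
\ge\hat\phi(1)\kappa_\pi-O\Big(\frac{R^{1/2+\eta}}y\Big).
\]
Sum over those $y\in\{z,z/e,z/e^2,\dots\}$ with $y\ge R^{1/2+\eta}$. There are $\gg\log z$ of them
because $z\ge R^{1/2+\eps}$, and the errors add up to $O(1)$. Hence
$\kappa_\pi\log z\ll H_\pi+1\le2H_\pi$.
\end{proof}

\end{document}
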